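\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Otil}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Near-Optimal High-Probability Regret\\ for Uniformly Convex Bandits and Bandit PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adversarial linear bandits in dimension $d$ have worst-case regret about $d\sqrt T$. Bubeck, Cesa-Bianchi and Kakade \cite{BCK12} showed that pseudo-regret $\Otil(\sqrt{dT})$ is possible on the Euclidean ball, and this was later extended to $\ell_p$ balls with $p\le2$ and to other curved sets. Pseudo-regret compares the learner with an action fixed before play. Against an adaptive adversary, however, the best action in hindsight depends on the learner's random choices. A high-probability $\Otil(\sqrt{dT})$ bound against that action was obtained only recently \cite{May26}, and only for the Euclidean ball.

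We prove such a bound for every $2$-uniformly convex norm. If the convexity constant is $\beta$, a simple algorithm has regret at most $30\sqrt{\beta dT\log(2T/\delta)}$ with probability $1-\delta$ against every adaptive adversary. This determines the high-probability minimax regret, up to logarithms, on $\ell_p$ balls and Schatten-$p$ balls for every fixed $p\in(1,2]$. Our main tool is a martingale inequality in which the comparator evolves with the game, so that no union bound over comparators is needed.

The same inequality gives regret $\Otil(r\sqrt{dT})$ with high probability for bandit PCA with gains of nuclear norm at most $r$. This matches the minimax rate of Blanchard, Ostrovskii and Saha \cite{BOS26}.
\end{abstract}

\section{Introduction}

The adversarial linear bandit is a basic model of online decision making with limited feedback. In each of $T$ rounds, an adversary selects a gain vector $g_t\in\R^d$ and the learner simultaneously selects an action $a_t$ from a known compact set $K\subseteq\R^d$. The learner receives $\ip{g_t}{a_t}$ and observes nothing else. Gains are normalized so that $|\ip{g_t}{u}|\le1$ for all $u\in K$. The \emph{regret} after $n$ rounds is
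\[
\Reg_n=\max_{u\in K}\sum_{t\le n}\ip{g_t}{u-a_t}.
\]
Regret $\Otil(d\sqrt T)$ is achievable with high probability on every action set \cite{ZL22}, and some sets force this rate \cite{DHK07}.\footnote{The notation $\Otil(\cdot)$ hides factors polylogarithmic in $d$, $T$ and $1/\delta$.}

\paragraph{Curved Action Sets.}
Curvature of $K$ allows a better dependence on the dimension. This was first shown for the \emph{pseudo-regret} $\max_u\E\sum_t\ip{g_t}{u-a_t}$. Bubeck, Cesa-Bianchi and Kakade \cite{BCK12} obtained $O(\sqrt{dT\log T})$ on the Euclidean ball. Bubeck, Cohen and Li \cite{BCL18} extended this to $\ell_p$ balls with $1<p\le2$, and showed that the extension fails for $p>2$. Kerdreux, Roux, d'Aspremont and Pokutta \cite{KRAP21} treated smooth strongly convex bodies, with constants that depend on further geometric parameters.

A related problem is \emph{bandit PCA}, introduced by Kot\l owski and Neu \cite{KN19}. Here the learner plays a unit vector $a_t\in\R^d$ and observes $a_t^\top G_ta_t$, where $G_t$ has spectrum in $[0,1]$ and rank at most $r$. The regret is $\lambda_{\max}(\sum_tG_t)-\sum_ta_t^\top G_ta_t$. Although this is a linear bandit in dimension $\Theta(d^2)$, Blanchard, Ostrovskii and Saha \cite{BOS26} showed that its minimax regret is $r\sqrt{dT}$ up to logarithms.

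\paragraph{Adaptive Adversaries.}
An adaptive adversary may choose $g_t$ after seeing $a_1,\dots,a_{t-1}$. This happens whenever the opponent is itself a learning algorithm. The best action in hindsight is then correlated with the noise in the learner's estimates, and small pseudo-regret does not imply that $\Reg_T$ is small, even in expectation. The usual remedy is to prove a tail bound for each fixed comparator and take a union bound over a net of $K$. Such a net has exponentially many points, and the generic argument loses the factor $\sqrt d$ that curvature had gained.

The high-probability question for the Euclidean ball was left open in \cite{BCK12} and recently resolved by Mayo \cite{May26}. That proof normalizes the noise by a positive definite matrix and dilates Hilbert space contractions, so it relies on the Euclidean structure. To our knowledge, the best high-probability bound for $\ell_p$ balls with $1<p<2$ remained the generic $\Otil(d\sqrt T)$ for large $T$. For bandit PCA, we know of no high-probability bound better than $\Otil(d^{3/2}\sqrt T)$, which follows by applying \cite{ZL22} to a net of the sphere.

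\paragraph{Our Contribution.}
We show that in these problems the rates known in expectation also hold with high probability against adaptive adversaries. Uniform convexity is defined in Section~\ref{sec:prelim}. The $\ell_p$ and Schatten-$p$ norms with $1<p\le2$ have constant $\beta=1/(p-1)$.

\begin{theorem}\label{thm:intro-uc}
Let $K\subseteq\R^d$ be the unit ball of a norm that is $2$-uniformly convex with constant $\beta$. For every $T\ge2$ and $\delta\in(0,1)$ there is an algorithm that, against every adaptive adversary, satisfies
\[
\Reg_T\le30\sqrt{\beta dT\log(2T/\delta)}
\]
with probability at least $1-\delta$. On $\ell_p$ balls it takes $O(d)$ time per round.
\end{theorem}

Appendix~\ref{sec:lower} shows that this is optimal up to logarithms on $\ell_p$ and Schatten-$p$ balls, for each fixed $p\in(1,2]$. On the Euclidean ball, it replaces the product $\log T\cdot\log(1/\delta)$ in \cite{May26} by a sum.

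\begin{theorem}\label{thm:intro-pca}
Consider bandit PCA with symmetric gain matrices of nuclear norm at most $r$. For every $T\ge2$ and $\delta\in(0,1)$ there is an algorithm that, against every adaptive adversary, satisfies
\[
\Reg_T=O\big(r\sqrt{dT}\,\log^2(4dT/\delta)\big)
\]
with probability at least $1-\delta$. Its main work per round is one eigendecomposition.
\end{theorem}

This includes the rank-$r$ gains above, so the lower bound of \cite{BOS26} shows that the rate is optimal up to logarithms. Tables~\ref{tab:uc} and~\ref{tab:pca} compare the two theorems with earlier bounds.

\begin{table}[H]
\centering
\begin{tabular}{r|c|c|c}
Reference & Action set & Bound & Guarantee\\\hline
\cite{BCK12} & Euclidean ball & $O(\sqrt{dT\log T})$ & pseudo-regret\\
\cite{BCL18} & $\ell_p$ ball, $1<p\le2$ & $O_p(\sqrt{dT\log T})$ & pseudo-regret\\
\cite{ZL22} & arbitrary & $\Otil(d\sqrt T)$ & high probability\\
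\cite{May26} & Euclidean ball & $\Otil(\sqrt{dT})$ & high probability\\
Theorem~\ref{thm:intro-uc} & $2$-uniformly convex & $O(\sqrt{\beta dT\log(T/\delta)})$ & high probability
\end{tabular}
\caption{Adversarial linear bandits on curved sets.}\label{tab:uc}
\end{table}

\begin{table}[H]
\centering
\begin{tabular}{r|c|c}
Reference & Bound & Guarantee\\\hline
\cite{KN19} & $\Otil(d\sqrt{rT})$ & expectation\\
\cite{BOS26} & $\Otil(r\sqrt{dT})$ & expectation\\
\cite{ZL22} on a net & $\Otil(d^{3/2}\sqrt T)$ & high probability\\
Theorem~\ref{thm:intro-pca} & $\Otil(r\sqrt{dT})$ & high probability
\end{tabular}
\caption{Bandit PCA with rank-$r$ gains: the guarantees known to us.}\label{tab:pca}
\end{table}

\paragraph{Techniques and Earlier Work.}
We split the true cumulative gain as $z_t+w_t$, where $z_t$ is the learner's estimate and $w_t$ is the unobserved remainder. We then apply the same convex potential $\Phi$ to both parts. The point $\nabla\Phi(w_t)$ acts as a comparator that moves during the game but is fixed before each random draw. The quantity $\Phi(z_t)+\Phi(w_t)$ can therefore be controlled by one scalar supermartingale, and it bounds the gain of all comparators at once.

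Several ingredients come from earlier work. An auxiliary sequence driven by the noise is the ``ghost iterate'' device of Nemirovski, Juditsky, Lan and Shapiro \cite{NJLS09}; see also \cite{RS17}. Paying for variance with a linear bonus goes back to \cite{ACFS02,AR09} and was developed in \cite{LLWZ20,ZL22}. The closest work is \cite{May26}, which shows that shrinking the learner's state earns a credit proportional to the squared distance to the comparator. We use the same effect, with a fixed discount in place of the triggered contractions used there.

The radial potential, and the use of John's theorem for exploration, are from \cite{BCK12}. For PCA, the log-determinant potential is from \cite{KN19}, and exploring eigenspaces at multiple scales is from \cite{BOS26}. The step that we add is to bound the error of the ghost sequence by an affine function of its position, so that the bonus pays for it as well.

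\section{Preliminaries}\label{sec:prelim}

\paragraph{Norms.}
We write $|\cdot|$ for the Euclidean norm. For a norm $\|\cdot\|$ with unit ball $K$, the dual norm is $\|g\|_*=\max_{u\in K}\ip gu$, so admissible gains satisfy $\|g_t\|_*\le1$. Let $N(z)=\frac12\|z\|_*^2$. We use the dual form of uniform convexity.

\begin{definition}
The norm $\|\cdot\|$ is \emph{$2$-uniformly convex with constant $\beta$} if $N$ is differentiable and its gradient $J=\nabla N$ satisfies
\begin{equation}\label{eq:smooth}
N(z+y)\le N(z)+\ip{J(z)}{y}+\tfrac\beta2\|y\|_*^2\qquad\text{for all }z,y.
\end{equation}
\end{definition}

Taking $z=0$ shows that $\beta\ge1$. We use the standard identities $\|J(z)\|=\|z\|_*$ and $\ip{J(z)}z=\|z\|_*^2$.

Let $1<p\le2$ and $1/p+1/q=1$. Ball, Carlen and Lieb \cite{BCL94} show that the $\ell_q$ and Schatten-$q$ norms satisfy
\[
\|z+y\|_q^2+\|z-y\|_q^2\le2\|z\|_q^2+2(q-1)\|y\|_q^2.
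\]
Hence $s\mapsto N(z+sy)-\frac{q-1}2s^2\|y\|_q^2$ is concave, which gives \eqref{eq:smooth} with $\beta=q-1=1/(p-1)$.

\paragraph{Matrices.}
We write $\ip XY=\tr(X^\top Y)$, $\|X\|_1$ for the nuclear norm and $\|X\|_{\rm op}$ for the operator norm. A \emph{density matrix} is a positive semidefinite matrix of trace one.

\paragraph{Concentration inequalities.}
Let $\cF_{t-1}$ contain everything determined before the learner's draw in round $t$, including $g_t$. We write $\E_t=\E[\,\cdot\mid\cF_{t-1}]$, and call a quantity of round $t$ \emph{predictable} if it is $\cF_{t-1}$-measurable.

\begin{lemma}[Ville]\label{lem:ville}
A nonnegative supermartingale that starts at $1$ ever reaches $1/\delta$ with probability at most $\delta$.
\end{lemma}

\begin{lemma}[Azuma--Hoeffding]\label{lem:azuma}
Let $Y_t\in[-1,1]$ be $\cF_t$-measurable. With probability at least $1-\delta$, we have $\sum_{t\le n}(\E_tY_t-Y_t)\le\sqrt{2T\log(1/\delta)}$ for all $n\le T$.
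\end{lemma}

\paragraph{Misc.}
We assume $T\ge2$. For a differentiable convex function $\Phi$, let
\[
D_\Phi(z,y)=\Phi(z+y)-\Phi(z)-\ip{\nabla\Phi(z)}y\ge0.
\]

\section{Adaptive Bandits on Uniformly Convex Bodies}\label{sec:uc}

\subsection{Main Theorem \& Algorithm}

The algorithm either plays the best response to a discounted sum of gain estimates, or explores. It explores using the following object.

\begin{definition}
A \emph{probe} is a random pair $(a,h)$ with $\|a\|\le1$, $\|h\|_*\le1$ and $\E a=0$, such that for every $g\in\R^d$,
\[
d\,\E[\ip ga\,h]=g,\qquad d\,\E\ip ga^2\le\|g\|_*^2.
\]
\end{definition}

\begin{lemma}
Every norm on $\R^d$ has a probe.
\end{lemma}
\begin{proof}
Suppose first that the largest-volume ellipsoid inside $K$ is the Euclidean unit ball. By John's theorem (see \cite{Bal97}), there is a random contact point $v$, with $|v|=\|v\|=1$, such that $d\,\E[vv^\top]=I$. Multiplying by a random sign gives $\E v=0$. A hyperplane supporting $K$ at $v$ also supports the ball, so $\|v\|_*=1$. Since $K$ contains the ball, $|g|\le\|g\|_*$ for all $g$. Thus $(v,v)$ is a probe. A general $K$ is the image of such a body under an invertible linear map $A$, and then $(Av,A^{-\top}v)$ is a probe.
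\end{proof}

For the $\ell_p$ ball one can take $(d^{-1/p}\sigma,\,d^{-1/q}\sigma)$ with $\sigma$ uniform in $\{\pm1\}^d$. For the Schatten-$p$ ball of $m\times m$ matrices, where $d=m^2$, one can take $(m^{-1/p}U,\,m^{-1/q}U)$ with $U$ a uniformly random orthogonal matrix. In both cases the second-moment condition is H\"older's inequality.

Set
\begin{equation}\label{eq:params}
\Lambda=\log\frac{2T}\delta,\qquad R=4\sqrt{\frac{\beta dT}\Lambda},\qquad\gamma=\frac{8\beta d}R,\qquad\eps=\frac{28\beta d}{R^2}.
\end{equation}
If $T<4\beta d\Lambda$, every algorithm has regret at most $2T\le4\sqrt{\beta dT\Lambda}$. We therefore assume $T\ge4\beta d\Lambda$. Then $R\ge8\beta d$, so $\gamma\le1$ and $\eps<1$.

\begin{algorithm}[H]
\caption{\textsc{DiscountedLeader}}\label{alg:uc}
\DontPrintSemicolon
$z_1\gets0$\;
\For{$t=1,\dots,T$}{
$s_t\gets\gamma+(1-\gamma)R/(R+\|z_t\|_*)$\;
With probability $s_t$: draw a probe $(a_t,h_t)$, play $a_t$, and set $\hat g_t\gets(d/s_t)\ip{g_t}{a_t}h_t$\;
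Otherwise: play $a_t=J(z_t)/\|z_t\|_*$ and set $\hat g_t\gets0$\;
$z_{t+1}\gets(1-\eps)z_t+\hat g_t$\;
}
\end{algorithm}

When $z_t=0$ we have $s_t=1$, so the algorithm is well defined. The next theorem implies Theorem~\ref{thm:intro-uc}.

\begin{theorem}\label{thm:uc}
Against every adaptive adversary, with probability at least $1-\delta$, Algorithm~\ref{alg:uc} satisfies $\Reg_n\le30\sqrt{\beta dT\Lambda}$ for all $n\le T$.
\end{theorem}

\begin{remark}
If the horizon is unknown, restart the algorithm on epochs of length $2^k$ with failure probability $\delta2^{-k}$, for $k\ge1$. Regret is subadditive over epochs. The bound then holds for all horizons simultaneously, with a larger absolute constant.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:uc}}

The proof rests on the following concentration bound, which we prove in Section~\ref{sec:conc}. In it, $b_t$ is a bonus chosen by the learner and $c_t$ is the evolving comparator. The learner does not know $w_t$ or $c_t$.

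\begin{theorem}\label{thm:split}
Let $\Phi$ be a differentiable convex function on a Euclidean space with $\Phi(0)=0$. Let $R>0$ and $\eta,\pi\ge0$. Let $g_t$ and $b_t$ be predictable, and let $\hat g_t$ be bounded and $\cF_t$-measurable with $\E_t\hat g_t=g_t$. Starting from $z_1=w_1=0$, define
\[
z_{t+1}=z_t+\hat g_t+b_t,\qquad w_{t+1}=w_t+g_t-\hat g_t-b_t.
\]
Put $x_t=\nabla\Phi(z_t)$, $c_t=\nabla\Phi(w_t)$, and
\[
M_t=\ip{\hat g_t-g_t}{x_t-c_t},\qquad
S_t=D_\Phi(z_t,\hat g_t+b_t)+D_\Phi(w_t,g_t-\hat g_t-b_t).
\]
Suppose that for each $t\le T$ there is an event $\cG_t\in\cF_t$ of probability at least $1-\pi$ such that
\begin{enumerate}
\item[(i)] $M_t\le R/2$ and $S_t\le R/2$ on $\cG_t$, and
\item[(ii)] $2\,\E_t[S_t\one_{\cG_t}]+\frac2R\,\E_tM_t^2\le\ip{b_t}{c_t-x_t}+\eta$.
\end{enumerate}
Then with probability at least $1-\delta-\pi T$, for all $n\le T$,
\[
2\,\Phi\Big(\frac12\sum_{t\le n}g_t\Big)\le\sum_{t\le n}\ip{g_t}{x_t}+\eta n+R\log\frac1\delta.
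\]
\end{theorem}

We apply it with the potential
\[
\Phi(z)=\|z\|_*-R\log(1+\|z\|_*/R),
\]
which is convex because it is an increasing convex function of a norm. The next lemma shows that all relevant quantities at $c=\nabla\Phi(w)$ are controlled by a single affine function $\Delta$ of $c$.

\begin{lemma}\label{lem:geom}
For $z,w\in\R^d$, let $\rho=R+\|z\|_*$, $\rho'=R+\|w\|_*$, $x=\nabla\Phi(z)$, $c=\nabla\Phi(w)$ and $\Delta=\rho-\ip zc$. Then:
\begin{enumerate}
\item[(a)] $x=J(z)/\rho$, and $D_\Phi(z,y)\le\beta\|y\|_*^2/(2\rho)$ for all $y$;
\item[(b)] $\max\{1/\rho,1/\rho'\}\le\min\{1/R,\ \Delta/(R\rho)\}$;
\item[(c)] $\|x-c\|^2\le2\beta\Delta/\rho$;
\item[(d)] $\ip z{x-c}\ge\Delta-2R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\Phi=\psi\circ N$ with $\psi'(v)=1/(R+\sqrt{2v})$, which gives the gradient. Since $\psi$ is concave, $\Phi(z+y)-\Phi(z)\le(N(z+y)-N(z))/\rho$. Now apply \eqref{eq:smooth}.

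(b) The bound $1/R$ is clear. By (a), $\|c\|=1-R/\rho'$. Hence $\Delta\ge\rho-\|z\|_*=R$, and also $\Delta\ge\rho(1-\|c\|)=R\rho/\rho'$. These give the bounds on $1/\rho$ and $1/\rho'$ respectively.

(c) For all $v$ and $y$, Young's inequality and \eqref{eq:smooth} give
\[
\tfrac12\|v\|^2\ge\ip v{z+y}-N(z+y)\ge\ip vz-N(z)+\ip{v-J(z)}y-\tfrac\beta2\|y\|_*^2.
\]
Maximizing over $y$ yields $\frac1{2\beta}\|v-J(z)\|^2\le\frac12\|v\|^2+N(z)-\ip vz$. Take $v=\rho c$. The left side is $\rho^2\|c-x\|^2/(2\beta)$, and the right side is at most $\rho^2-\rho\ip zc=\rho\Delta$.

(d) We have $\ip zx=(\rho-R)^2/\rho\ge\rho-2R$ and $\ip zc=\rho-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
The algorithm follows the recursion of Theorem~\ref{thm:split} with $b_t=-\eps z_t$, and $\E_t\hat g_t=g_t$ by the definition of a probe. We verify (i) and (ii) with $\cG_t$ the whole sample space and $\pi=0$. Fix a round, drop the index $t$, and use the notation of Lemma~\ref{lem:geom}.

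Let $H=d/\gamma=R/(8\beta)\ge1$. Since $s\ge\gamma$, we have $\|\hat g\|_*\le H$ and $\|\hat g-g\|_*\le2H$. Induction on the update rule then gives $\eps\|z\|_*\le H$. Since $s\ge R/\rho$, we also have
\begin{equation}\label{eq:second}
\E_t\|\hat g\|_*^2\le\frac ds\le\frac{d\rho}R,\qquad
\E_t\|\hat g-g\|_*^2\le\frac{2d\rho}R+2\le\frac{4d\rho}R.
\end{equation}
Let $\kappa=\max\{1/\rho,1/\rho'\}$. Lemma~\ref{lem:geom}(a), applied at $z$ and at $w$, gives
\begin{equation}\label{eq:S}
S\le\beta\kappa\big(\|\hat g\|_*^2+\|\hat g-g\|_*^2+2\eps^2\|z\|_*^2\big).
\end{equation}

For (i), use $\kappa\le1/R$ in \eqref{eq:S} to get $S\le7\beta H^2/R\le R/2$. Since $\|x-c\|\le2$, we also have $M\le4H\le R/2$.

For (ii), use instead $\kappa\le\Delta/(R\rho)$, together with \eqref{eq:second} and $\eps^2\|z\|_*^2\le\eps H\rho$. This gives
\[
\E_tS\le\frac{\beta\Delta}{R\rho}\Big(\frac{5d\rho}R+2\eps H\rho\Big)=\frac{5\beta d\Delta}{R^2}+\frac{\eps\Delta}4.
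\]
By \eqref{eq:second} and Lemma~\ref{lem:geom}(c),
\[
\E_tM^2\le\E_t\ip{\hat g}{x-c}^2\le\frac{d\rho}R\,\|x-c\|^2\le\frac{2\beta d\Delta}R.
\]
Combining the two estimates and then using Lemma~\ref{lem:geom}(d),
\[
2\,\E_tS+\frac2R\,\E_tM^2\le\frac{14\beta d\Delta}{R^2}+\frac{\eps\Delta}2=\eps\Delta\le\ip b{c-x}+2\eps R.
\]
Thus (ii) holds with $\eta=2\eps R=56\beta d/R$.

Let $L_n=\sum_{t\le n}g_t$. Since $\|L_n\|_*\le T$ and $R\ge1$, we have $2\Phi(L_n/2)\ge\|L_n\|_*-2R\Lambda$. Theorem~\ref{thm:split} now shows that, with probability at least $1-\delta/2$, for all $n\le T$,
\[
\|L_n\|_*\le\sum_{t\le n}\ip{g_t}{x_t}+\frac{56\beta dT}R+3R\Lambda.
\]

It remains to pass from $x_t$ to the played actions. Probes have mean zero, so $\E_ta_t=(1-\gamma)x_t$. By Lemma~\ref{lem:azuma}, with probability at least $1-\delta/2$, for all $n\le T$,
\[
\sum_{t\le n}\ip{g_t}{x_t-a_t}\le\gamma T+\sqrt{2T\Lambda}.
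\]
Since $\Reg_n=\|L_n\|_*-\sum_{t\le n}\ip{g_t}{a_t}$, on both events we obtain
\[
\Reg_n\le\frac{64\beta dT}R+3R\Lambda+\sqrt{2T\Lambda}\le(16+12+\sqrt2)\sqrt{\beta dT\Lambda}.\qedhere
\]
\end{proof}

\section{Concentration with an Evolving Comparator}\label{sec:conc}

\subsection{A One-Step Bound}

We need a Bernstein-type estimate that tolerates a bad event.

\begin{lemma}\label{lem:mgf}
Let $M$ be square integrable with mean zero, and let $S\ge0$. If $M\le R/2$ and $S\le R/2$ on an event $\cG$, then
\[
\E\big[\one_\cG\,e^{(M+S)/R}\big]\le\exp\Big(\frac{2\,\E[S\one_\cG]}R+\frac{2\,\E M^2}{R^2}\Big).
\]
\end{lemma}
\begin{proof}
Let $U=(M+S\one_\cG)/R$. On $\cG$ we have $U\le1$, so $e^U\le1+U+U^2$. The right side is positive for every real $U$. Hence $\one_\cG e^{(M+S)/R}\le1+U+U^2$ everywhere. Moreover,
\[
U^2\le\frac{2M^2+2S^2\one_\cG}{R^2}\le\frac{2M^2}{R^2}+\frac{S\one_\cG}R.
\]
Take expectations and use $\E M=0$ and $1+v\le e^v$.
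\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

\begin{proof}
Define
\[
X_n=\Phi(z_{n+1})+\Phi(w_{n+1})-\sum_{t\le n}\ip{g_t}{x_t}-\eta n,
\]
so that $X_0=0$. By the definition of $D_\Phi$,
\begin{align*}
X_t-X_{t-1}&=\ip{x_t}{\hat g_t+b_t}+\ip{c_t}{g_t-\hat g_t-b_t}+S_t-\ip{g_t}{x_t}-\eta\\
&=M_t+S_t-\big(\ip{b_t}{c_t-x_t}+\eta\big).
\end{align*}
The points $x_t$ and $c_t$ are predictable. Therefore $\E_tM_t=0$, and the term in parentheses is predictable. Lemma~\ref{lem:mgf}, applied conditionally, and assumptions (i) and (ii) give
\[
\E_t\big[\one_{\cG_t}e^{(X_t-X_{t-1})/R}\big]\le1.
\]
Thus $e^{X_n/R}\prod_{t\le n}\one_{\cG_t}$ is a nonnegative supermartingale starting at $1$. By Lemma~\ref{lem:ville} and a union bound, with probability at least $1-\delta-\pi T$ all the events $\cG_t$ occur and $X_n\le R\log(1/\delta)$ for all $n\le T$.

Finally, $z_{n+1}+w_{n+1}=\sum_{t\le n}g_t$. Convexity gives $2\Phi(\frac12\sum_{t\le n}g_t)\le\Phi(z_{n+1})+\Phi(w_{n+1})$, and the claim follows.
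\end{proof}

\section{Adaptive Bandit PCA}\label{sec:pca}

We now prove Theorem~\ref{thm:intro-pca}. After dividing the feedback by $r$, we may assume that $\|G_t\|_1\le1$. In this section the parameters are
\[
\Lambda=\log\frac{4dT}\delta,\qquad R=\Lambda\sqrt{\frac Td},\qquad\theta=\frac{c_0}R,\qquad\gamma=\Lambda^2\theta,\qquad\ell=\lceil\log_2(dT)\rceil,
\]
with $c_0=20000$. Note that $\Lambda\ge1$ and $\ell\le2\Lambda$. If $\ell\gamma>1/2$, then $T<4c_0\Lambda^2\sqrt{dT}$ and the trivial bound $\Reg_T\le2T$ suffices. We therefore assume $\ell\gamma\le1/2$, which also gives $R\ge2c_0$.

On symmetric matrices, we use the potential
\[
\Phi(Z)=\max_{W\succ0,\ \tr W=1}\ \ip WZ+R\log\det(dW).
\]
It is convex and $\Phi(0)=0$. The maximizer is unique and equals $\nabla\Phi(Z)$. It has the form $W=R(\nu I-Z)^{-1}$, where the scalar $\nu>\lambda_{\max}(Z)$ is determined by $\tr W=1$.

For a density matrix $C$ and a symmetric matrix $Y$, define the seminorm $|Y|_C=\|C^{1/2}YC^{1/2}\|_1$. It satisfies $|\ip CY|\le|Y|_C\le\|Y\|_{\rm op}$. The following estimate is standard.

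\begin{lemma}\label{lem:logdet}
If $W=\nabla\Phi(Z)$ and $|Y|_W\le R/2$, then $D_\Phi(Z,Y)\le|Y|_W^2/R$.
\end{lemma}
\begin{proof}
Let $A=W^{1/2}YW^{1/2}/R$, whose eigenvalues lie in $[-1/2,1/2]$. Substitute $Z=\nu I-RW^{-1}$ in the definition of $\Phi(Z+Y)$ and drop the trace constraint. This gives
\[
\Phi(Z+Y)\le\nu+\max_{W'\succ0}\big\{\ip{W'}{Y-RW^{-1}}+R\log\det(dW')\big\}=\Phi(Z)-R\log\det(I-A),
\]
where the maximum is attained at $W'=(W^{-1}-Y/R)^{-1}$. Since $-\log(1-v)\le v+v^2$ for $|v|\le1/2$, we get $D_\Phi(Z,Y)\le R\tr(A^2)\le R\|A\|_1^2$.
\end{proof}

We next describe how to sample an action and an estimate from $W=\nabla\Phi(Z)$. For $1\le j<\ell$, let $P_j$ project onto the eigenvectors of $W$ with eigenvalue in $(2^{-j},2^{1-j}]$. Let $P_\ell$ project onto the remaining eigenvectors. Put $\Pi_j=P_1+\dots+P_j$, with $\Pi_0=0$, and let $n_j$ be the rank of $\Pi_j$. For $j$ in $\cJ=\{j:P_j\ne0\}$, define
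\[
\alpha_j=\begin{cases}2^{-j-2}n_j&j<\ell,\\0&j=\ell,\end{cases}\qquad s_j=\gamma+\alpha_j,
\]
and set
\[
V=\sum_{j\in\cJ}\frac{P_j}{s_j},\qquad
W^\circ=(1-|\cJ|\gamma)W-\sum_{j\in\cJ}\frac{\alpha_j}{n_j}\Pi_j.
\]
The matrix $W^\circ$ is diagonal in an eigenbasis of $W$. On the range of $P_i$ with $i<\ell$, the subtracted sum is at most $2^{-i-1}$, and on the range of $P_\ell$ it vanishes. Since $|\cJ|\gamma\le1/2$, this shows $W^\circ\succeq0$. Also $\tr W^\circ=1-\sum_js_j$. The probabilities in Algorithm~\ref{alg:pca} are therefore valid.

\begin{algorithm}[H]
\caption{\textsc{RobustBanditPCA}}\label{alg:pca}
\DontPrintSemicolon
$Z_1\gets0$\;
\For{$t=1,\dots,T$}{
$W_t\gets\nabla\Phi(Z_t)$; compute $P_j,\Pi_j,n_j,s_j,V_t,W_t^\circ$ from $W_t$ as above\;
Select level $j\in\cJ$ with probability $s_j$, and no level with probability $\tr W_t^\circ$\;
\eIf{level $j$ is selected}{
Play a uniformly random unit vector $a_t$ in the range of $\Pi_j$, and let $a_t'=\Pi_{j-1}a_t$\;
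$\displaystyle\hat G_t\gets\frac{n_j\,a_t^\top G_ta_t}{2s_j}\Big((n_j+2)\big(a_ta_t^\top-a_t'(a_t')^\top\big)-P_j\Big)$\;
}{
Play a unit eigenvector of $W_t^\circ$, chosen in proportion to its eigenvalue; $\hat G_t\gets0$\;
}
$Z_{t+1}\gets Z_t+\hat G_t+\theta V_t$\;
}
\end{algorithm}

In the next two lemmas we fix a round and drop the index $t$.

\begin{lemma}\label{lem:basic}
We have
\[
\E_t\hat G=G,\qquad\ip GW-\E_t[a^\top Ga]\le2\ell\gamma,\qquad I\preceq V\preceq I/\gamma,\qquad\ip WV\le8\ell.
\]
\end{lemma}
\begin{proof}
Let $a$ be a uniform unit vector in the range of a projection $\Pi$ of rank $n$. The second and fourth moments of the sphere give
\[
\E[a^\top Ga]=\frac{\tr(\Pi G)}n,\qquad
\E[(a^\top Ga)aa^\top]=\frac{2\Pi G\Pi+\tr(\Pi G)\Pi}{n(n+2)}.
\]
Hence $\frac n2\E[(a^\top Ga)((n+2)aa^\top-\Pi)]=\Pi G\Pi$. Take $\Pi=\Pi_j$ and apply the linear map $Y\mapsto Y-\Pi_{j-1}Y\Pi_{j-1}$. This shows that level $j$ contributes $\Pi_jG\Pi_j-\Pi_{j-1}G\Pi_{j-1}$ to $\E_t\hat G$. These terms telescope to $G$.

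The second claim follows from $\E_t[aa^\top]=(1-|\cJ|\gamma)W+\gamma\sum_{j\in\cJ}\Pi_j/n_j$ and $\|G\|_{\rm op}\le1$. The third holds because $\gamma\le s_j\le1$.

For the last claim, each level $j<\ell$ contributes at most $2^{1-j}n_j/\alpha_j=8$ to $\ip WV$. Level $\ell$ contributes at most $2^{1-\ell}d/\gamma\le2/(T\gamma)\le8$.
\end{proof}

The next lemma plays the role of Lemma~\ref{lem:geom}. It bounds the size of the estimate at an arbitrary density matrix $C$ by a linear function of $C$.

\begin{lemma}\label{lem:var}
For every predictable density matrix $C$,
\[
\E_t|\hat G|_C^2\le52^2\ip CV,\qquad
\Pr\big[\,|\hat G|_C>R/8\ \big|\ \cF_{t-1}\big]\le e^{-\Lambda}.
\]
\end{lemma}
\begin{proof}
Condition on $\cF_{t-1}$ and on level $j$ being selected. Write $n=n_j$ and $\tau=\ip C{P_j}\le1$. For a unit vector $v$ and an integer $k\ge1$, the moments of the sphere satisfy $\E(n\ip av^2)^k\le(2k-1)!!\le k^k$. By the spectral theorem and Minkowski's inequality, every symmetric matrix $A$ therefore satisfies
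\begin{equation}\label{eq:moment}
\|n\,a^\top Aa\|_{L^k}\le k\|A\|_1.
\end{equation}

Let $Q=\Pi_j+\Pi_{j-1}$. Since $a-a'=P_ja$ and $a+a'=Qa$, the matrix $aa^\top-a'(a')^\top$ is the symmetric part of $(P_ja)(Qa)^\top$. Using $n+2\le3n$, we get
\[
|\hat G|_C\le\frac{|Y_0|}{2s_j}\Big(3\sqrt{Y_1Y_2}+\tau\Big),
\]
where $Y_0=n\,a^\top Ga$, $Y_1=n\,a^\top P_jCP_ja$ and $Y_2=n\,a^\top QCQa$. By \eqref{eq:moment}, their $L^{2k}$ norms are at most $2k$, $2k\tau$ and $8k$ respectively. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Lk}
\big\|\,|\hat G|_C\big\|_{L^k}\le\frac{2k}{2s_j}\big(12k\sqrt\tau+\tau\big)\le\frac{13k^2\sqrt\tau}{s_j}.
\end{equation}

For the first claim, take $k=2$, square, and sum over the levels with weights $s_j$. For the second, take $k=\lceil\Lambda\rceil\le2\Lambda$. By \eqref{eq:Lk} and Markov's inequality, $|\hat G|_C$ exceeds $13ek^2/\gamma$ with probability at most $e^{-k}$ at each level. Finally, $13ek^2/\gamma\le142R/c_0\le R/8$.
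\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-pca}]
We apply Theorem~\ref{thm:split} with $g_t=G_t$, $\hat g_t=\hat G_t$ and $b_t=\theta V_t$. Then $x_t=W_t$, and $c_t$ is a predictable density matrix, which we denote by $C_t$. Let $\cG_t$ be the event that $|\hat G_t|_{W_t}\le R/8$ and $|\hat G_t|_{C_t}\le R/8$. By Lemma~\ref{lem:var} we may take $\pi=2e^{-\Lambda}\le\delta/(2T)$.

Fix a round and drop the index $t$. We have $\|G\|_{\rm op}\le1$ and $\|b\|_{\rm op}\le\theta/\gamma\le1$. On $\cG$, both $|\hat G+b|_W$ and $|G-\hat G-b|_C$ are thus at most $R/8+2\le R/4$. Lemma~\ref{lem:logdet} gives, on $\cG$,
\begin{equation}\label{eq:Spca}
S\le\frac{(|\hat G|_W+2)^2+(|\hat G|_C+2)^2}R\le\frac R8.
\end{equation}
Also $M\le|\hat G|_W+|\hat G|_C+2\le R/2$ on $\cG$. This proves (i).

Since $V\succeq I$, both $\ip WV$ and $\ip CV$ are at least $1$. The first inequality in \eqref{eq:Spca} and Lemma~\ref{lem:var} then give
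\[
\E_t[S\one_\cG]\le\frac{54^2}R\ip{W+C}V,\qquad
\E_tM^2\le\E_t\ip{\hat G}{W-C}^2\le2\cdot52^2\ip{W+C}V.
\]
As $2\cdot54^2+4\cdot52^2\le c_0$, Lemma~\ref{lem:basic} yields
\[
2\,\E_t[S\one_\cG]+\frac2R\,\E_tM^2\le\theta\ip{W+C}V=\ip b{C-W}+2\theta\ip WV\le\ip b{C-W}+16\ell\theta.
\]
Thus (ii) holds with $\eta=16\ell\theta$.

Let $L=\sum_{t\le T}G_t$, and let $u$ be a unit top eigenvector of $L$. Testing the maximum that defines $\Phi$ at $(1-1/T)uu^\top+I/(dT)$, and using $\|L\|_{\rm op}\le T$, gives
\[
2\Phi(L/2)\ge\lambda_{\max}(L)-2-2Rd\log T.
\]
Apply Theorem~\ref{thm:split}, and apply Lemma~\ref{lem:azuma} to $a_t^\top G_ta_t$, each with parameter $\delta/4$. Together with the second claim of Lemma~\ref{lem:basic}, they show that with probability at least $1-\delta$,
\[
\Reg_T\le2+2Rd\log T+R\Lambda+16\ell\theta T+2\ell\gamma T+\sqrt{2T\Lambda}=O\big(\Lambda^2\sqrt{dT}\big).\qedhere
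\]
\end{proof}

\appendix
\section{A Matching Lower Bound}\label{sec:lower}

For $p=2$, a lower bound of order $\sqrt{dT}$ up to logarithms is known for large $T$; see the discussion in \cite{May26}. For completeness we cover all $p\in(1,2]$. The construction is the standard one of a small hidden mean in Gaussian noise, as used for example in \cite{BCL18}.

\begin{theorem}
Fix $p\in(1,2]$. Let $K$ be the $\ell_p$ ball in $\R^d$, or the Schatten-$p$ ball of $m\times m$ matrices with $d=m^2$. For $T\ge\max\{d,2\}$ there is a randomized oblivious adversary against which every learner has
\[
\E\,\Reg_T\ge c_p\sqrt{dT/\log T}-4,
\]
where $c_p>0$ depends only on $p$.
\end{theorem}

Since $\Reg_T\le2T$, any regret bound that holds with probability $1-1/T$ is at least $c_p\sqrt{dT/\log T}-6$.

\begin{proof}
Let $\xi,\xi_1,\dots,\xi_T$ be independent standard Gaussians in $\R^d$. Put $(k,s)=(d,1)$ in the vector case and $(k,s)=(m,\sqrt m)$ in the matrix case, so that $d=ks^2$. There is a constant $C_q\ge1$ such that
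\[
\mu:=\E\|\xi\|_q\ge\tfrac12k^{1/q}s,\qquad\E\|\xi\|_{2q}\le C_qk^{1/(2q)}s.
\]
The first bound follows from $\|\xi\|_q\ge k^{1/q-1/2}|\xi|$. The second follows from Gaussian moments for vectors, and from $\E\|\xi\|_{\rm op}\le2\sqrt m$ for matrices.

For a constant $\alpha\in(0,1]$ to be chosen, set
\[
\tau=\alpha\sqrt{d/T},\qquad\sigma=\frac1{\sqrt2\,(\mu+\sqrt{6\log T})},\qquad g_t=\sigma(\tau\xi+\xi_t).
\]
We first ignore the constraint $\|g_t\|_q\le1$, extending the learner arbitrarily to out-of-range feedback.

Given the learner's observations before round $t$, the vector $\xi$ is Gaussian with some mean $y_t$ and covariance $(I+A_t)^{-1}$. Here $A_t=\tau^2\sum_{i<t}a_ia_i^\top/|a_i|^2$, with zero actions omitted. Hence
\[
\E|y_t|^2=\E\tr\big(I-(I+A_t)^{-1}\big)\le\E\tr A_t\le\alpha^2d.
\]
By Jensen's inequality, $\E\|y_t\|_{2q}\le\E\|\xi\|_{2q}$. Let $\vartheta=1/(q-1)$, so that $1/q=\vartheta/2+(1-\vartheta)/(2q)$. H\"older's inequality gives
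\[
\E\|y_t\|_q\le(\E|y_t|)^\vartheta(\E\|y_t\|_{2q})^{1-\vartheta}\le C_q\alpha^\vartheta k^{1/q}s\le\mu/2,
\]
once $\alpha$ is small enough in terms of $q$. The learner's expected total gain is therefore at most $\sigma\tau T\mu/2$. By Jensen's inequality again, $\E\|\sum_tg_t\|_q\ge\sigma\tau T\mu$. Since $\mu\ge1/2$, the expected regret is at least $\sigma\tau T\mu/2\ge c_p\sqrt{dT/\log T}$.

Finally, replace $g_t$ by $0$ whenever $\|g_t\|_q>1$. The norm $\|\cdot\|_q$ is $1$-Lipschitz with respect to $|\cdot|$, so Gaussian concentration gives $\Pr[\|g_t\|_q>1]\le T^{-3}$ and $\E\|g_t\|_q^2\le1$. The two games thus coincide outside an event $\mathcal B$ of probability at most $T^{-2}$. By the Cauchy--Schwarz inequality, their expected regrets differ by at most $\E[\one_{\mathcal B}(2T+2\sum_t\|g_t\|_q)]\le4$.
\end{proof}

\end{document}
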